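\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\ppar}[1]{\par\addvspace{\medskipamount}\noindent{\bfseries #1.}\enspace\ignorespaces}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exact Tur\'an theorem for positive square energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $s^+(G)$ for the sum of the squares of the positive adjacency eigenvalues of a graph $G$. For all $n\ge r\ge2$, we prove that every $K_{r+1}$-free graph $G$ of order $n$ satisfies
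\[
s^+(G)\le s^+(T_r(n)),
\]
and that the Tur\'an graph $T_r(n)$ is the only extremal graph. This sharpens a theorem of Liu, Tang, and Zhang whenever $r\nmid n$, and it contains the spectral Tur\'an theorem of Guiduli and Nikiforov. More generally, we find the optimal constant in the Motzkin--Straus inequality for doubly nonnegative matrices, for every $n$ and $r$. The proof rests on a local estimate for a weighted Caro--Wei process that accounts for the integrality of the block sizes.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. For a graph $G=(V,E)$ we write $n=|V|$ and $m=|E|$, and $N(v)$ is the open neighborhood of $v$. The adjacency matrix is $A$, its eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$, and the \emph{positive square energy} is
\[
s^+(G)=\sum_{\lambda_i>0}\lambda_i^2 .
\]
The all-ones vector and matrix are $\one$ and $J$. The Tur\'an graph $T_r(n)$ is the balanced complete $r$-partite graph of order $n$, and $t_r(n)$ is its number of edges.

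Tur\'an's theorem \cite{Turan} says that $m\le t_r(n)$ for $K_{r+1}$-free graphs. It is often quoted in the concise form $2m\le(1-\frac1r)n^2$, which is attained only when $r\mid n$. The same two forms exist for the spectral radius. Wilf \cite{Wilf} derived the concise bound $\lambda_1\le(1-\frac1r)n$ from the inequality of Motzkin and Straus \cite{MS}. The exact bound
\begin{equation}\label{eq:GN}
\lambda_1(G)\le\lambda_1(T_r(n))
\end{equation}
is due to Guiduli \cite{Guiduli} and Nikiforov \cite{Nikiforov}.

Square energies were introduced by Wocjan and Elphick \cite{WE}, who later conjectured that $\sqrt{s^+}$ can replace $\lambda_1$ in Wilf's bound; see \cite{ELW}. Liu, Tang, and Zhang \cite{LTZ} proved this conjecture: every $K_{r+1}$-free graph satisfies
\begin{equation}\label{eq:LTZ}
\sqrt{s^+(G)}\le\Bigl(1-\frac1r\Bigr)n .
\end{equation}
Jayarajan, Kannan, Pragada, and Roy \cite{JKPR} then replaced the right-hand side by $\sum_v(1-1/c(v))$, where $c(v)$ is the order of a largest clique containing $v$, and they determined the cases of equality. Their bound reduces to \eqref{eq:LTZ} when every vertex lies in an $r$-clique. Thus neither result gives the maximum of $s^+$ when $r\nmid n$.

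Our main result determines this maximum, with no lower bound on the order beyond $n\ge r$.

\begin{theorem}\label{thm:main}
Let $n\ge r\ge2$, and let $G$ be a $K_{r+1}$-free graph on $n$ vertices. Then
\[
\sqrt{s^+(G)}\le\lambda_1(T_r(n)),
\]
with equality if and only if $G\cong T_r(n)$.
\end{theorem}

With $k=\lfloor n/r\rfloor$, the bound is
\[
\lambda_1(T_r(n))=\tfrac12\Bigl(n-2k-1+\sqrt{(n-2k-1)^2+4k(k+1)(r-1)}\Bigr).
\]
Theorem~\ref{thm:main} implies both \eqref{eq:GN} and \eqref{eq:LTZ}, and it is strictly stronger than \eqref{eq:LTZ} whenever $r\nmid n$. For $n=5r/2$, for example, it lowers the bound on $s^+$ by $n/5+O(1)$.

It follows that $T_r(n)$ uniquely maximizes $\sum_{\lambda_i>0}\lambda_i^p$ for every $p\ge2$. This is false for $0<p<2$. Indeed, the point--hyperplane incidence graph of a binary projective space is bipartite and has $n/2-1$ positive eigenvalues of order $\sqrt n$, and $n^{1+p/2}$ outgrows $n^p$.

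A real symmetric matrix is \emph{doubly nonnegative} (DNN) if it is positive semidefinite and has no negative entry. The relaxation of square energies to DNN matrices comes from \cite{LTZ0,LTZ}. We show that it loses nothing in this extremal problem.

\begin{theorem}\label{thm:dnn}
Let $n\ge r\ge2$, let $G$ be a $K_{r+1}$-free graph on $n$ vertices, and let $M\ne0$ be a DNN matrix indexed by $V$. Then
\begin{equation}\label{eq:dnn}
2\sum_{uv\in E}\sqrt{M_{uv}}\le\lambda_1(T_r(n))\sqrt{\one^\top M\one},
\end{equation}
and equality implies $G\cong T_r(n)$.
\end{theorem}

In \cite{LTZ} this is proved with the constant $(1-\frac1r)n$. Our constant is attained by $M_{uv}=x_u^2x_v^2$, where $x$ is the Perron vector of $T_r(n)$. Theorem~\ref{thm:dnn} also extends the inequality of Theorem~\ref{thm:main} to all Hermitian matrices $C$ with $|C_{uv}|\le A_{uv}$, and in particular to signed graphs and complex unit gain graphs.

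The same argument strengthens the exact edge form of Tur\'an's theorem.

\begin{theorem}\label{thm:edges}
Let $n\ge r\ge2$. Every $K_{r+1}$-free graph with $n$ vertices and $m$ edges satisfies
\[
m+\frac14\sum_{i\ge2,\ \lambda_i>0}\lambda_i^2\le t_r(n).
\]
\end{theorem}

We do not claim that the coefficient $\frac14$ is optimal.

\subsection{Overview of the proof}

The proof of \eqref{eq:LTZ} in \cite{LTZ} uses a random partition that separates each edge $e$ with some probability $q(e)$, together with the bound $\sum_e1/q(e)\le\frac12(1-\frac1r)n^2$. One cannot put $t_r(n)$ on the right of this bound: for the $5$-cycle the sum is $25/4$, while $t_2(5)=6$. We therefore find where the excess arises, and pay for it with terms that depend on the matrix.

\ppar{An additive inequality}
We first pass to a statement that behaves well under deletion of a vertex. Fix integers $k\ge1$, $r\ge2$ and a real number $\lambda>0$, all unrelated to $n$, and put
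\[
a=\sqrt{(\lambda+k)(\lambda+k+1)} .
\]
A \emph{configuration} on $G$ consists of a nonnegative vector $\mu\in\mathbb R^V$ and an entrywise nonnegative symmetric matrix $P\succeq\mu\mu^\top$. We write
\[
P_{uv}=\mu_u\mu_v+\langle\xi_u,\xi_v\rangle
\]
for suitable Euclidean vectors $\xi_v$, and we set $\mu(S)=\sum_{v\in S}\mu_v$ and $\xi(S)=\sum_{v\in S}\xi_v$. Define
\begin{align*}
D_{uv}&=\mu_u\mu_v+P_{uv}-2A_{uv}\sqrt{\mu_u\mu_vP_{uv}}\ \ge0,\\
F_G(\mu,P)&=\frac12\sum_{u,v\in V}D_{uv}+\sum_{v\in V}(\lambda\mu_v^2-2a\mu_v+\lambda)+k(k+1)r .
\end{align*}
Sums over $u,v\in V$ run over ordered pairs and include $u=v$.

\begin{lemma}\label{lem:additive}
If $G$ is $K_{r+1}$-free, then $F_G(\mu,P)\ge0$ for every configuration. If equality holds, then $G$ is complete $r$-partite and each part has $k$ or $k+1$ vertices.
\end{lemma}

Theorem~\ref{thm:dnn} follows by taking $\lambda=\lambda_1(T_r(n))$ and scaling $M$. Theorem~\ref{thm:edges} follows by letting $\lambda\to\infty$.

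\ppar{The weighted Caro--Wei process}
We use a vertex-weighted version of the partition in \cite{LTZ}. It goes back to the greedy argument of Caro \cite{Caro} and Wei \cite{Wei} and to the pivot algorithm of Ailon, Charikar, and Newman \cite{ACN}. For $x\in U\subseteq V$, put
\[
U^x=U\cap N(x),\qquad S_x(U)=U\setminus N(x).
\]
Note that $x\in S_x(U)$.

\begin{definition}
Suppose that all $\mu_v$ are positive. Start from a set $U_0\subseteq V$. While $U_i\neq\varnothing$, choose a \emph{pivot} $x\in U_i$ with probability $\mu_x/\mu(U_i)$, remove the \emph{block} $B_i=S_x(U_i)$, and let $U_{i+1}=U_i^x$. For $u,v\in U$, let $q_U(uv)$ be the probability that $u$ and $v$ end in different blocks when $U_0=U$.
\end{definition}

The pivots are pairwise adjacent, so a $K_{r+1}$-free graph yields at most $r$ blocks. If $uv\in E$, then $q_U(uv)>0$, since $u$ may be the first pivot. For $v\in U$, and for a function $f$ on the sets containing $v$, define
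\[
b_v(U)=\mu(U)-\sum_{x\in U^v}\frac{\mu_x}{q_U(vx)},
\qquad
\cG_v[f](U)=\EE\sum_{i:\,v\in U_i}\frac{f(U_i)}{\mu(U_i)},
\]
where the process starts at $U_0=U$.

\ppar{A local estimate with integral block sizes}
We attach to a set $S$ the \emph{defect}
\[
\delta(S)=\mu(S)^2+\sum_{v\in S}(\lambda\mu_v^2-2a\mu_v+\lambda)+k(k+1),
\]
and we use the constants
\[
y_j=\frac{aj}{\lambda+j},\qquad
\gamma_j=\frac{2(\lambda+j)}{2\lambda+j},\qquad
\eta=\sqrt{\gamma_{k+1}}\,(y_{k+1}-y_k)=\sqrt{\gamma_{k+1}}\,\frac\lambda a .
\]
Both $y_j$ and $\gamma_j$ are strictly increasing in $j$.

While $v$ survives, the set $S_v(U_i)$ can only shrink. The defect will absorb every loss except the one from a step in which its size falls from $k+1$ to $k$. Accordingly, call $(v,x,u)$ a \emph{critical triple} of $U$ if $v,x\in U$ are adjacent and
\[
|S_v(U)|=k+1,\qquad S_v(U)\cap S_x(U)=\{u\}.
\]
The three vertices are then distinct. Put
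\[
(\theta,\chi_{uv})=
\begin{cases}
\bigl(\tfrac34,\ \max\{0,\eta^2-\tfrac34\norm{\xi_u}^2\}\bigr),&k\ge2,\\[1mm]
(1,\ P_{uv}),&k=1,
\end{cases}
\]
and define the \emph{charge} of $v$ in $U$ by
\[
\ell_v(U)=\sum_{(x,u):\ (v,x,u)\text{ critical in }U}\frac{\mu_x\,\chi_{uv}}{\mu(S_v(U)\setminus\{u\})}.
\]

\begin{lemma}\label{lem:local}
Let $(\mu,P)$ be a configuration on a graph $G$ with $\mu_u\ge\eta$ for all $u$. Then every vertex $v$ satisfies
\[
b_v(V)\ge\cG_v\bigl[\mu(S_v)^2-2\delta(S_v)-\theta\norm{\xi(S_v)}^2-\ell_v\bigr](V).
\]
The inequality is strict unless $|S_v(V)|\in\{k,k+1\}$ and $S_v(V)\cap S_x(V)=\varnothing$ for all $x\in N(v)$.
\end{lemma}

Two further steps lead to Lemma~\ref{lem:additive}. The charge of a critical triple $(v,x,u)$ is paid at its third vertex $u$, and a variational argument shows that we may assume $\mu_u\ge\eta$ for all $u$.

\subsection{Organization}
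Lemma~\ref{lem:local} is proved in Section~\ref{sec:local}. In Section~\ref{sec:global} we bound the charges, prove Lemma~\ref{lem:additive}, and deduce the three theorems.

\section{Proof of the local estimate}\label{sec:local}

In this section the vertex $v$ is fixed, and all sets $U$ contain $v$. We abbreviate $b=b_v$, $S=S_v$, and $\cG=\cG_v$. Define
\[
\cL[f](U)=\mu(U)f(U)-\sum_{x\in U^v}\mu_xf(U^x).
\]
Conditioning on the first pivot gives $\cL[\cG[f]]=f$. Since these operators act on a finite-dimensional space, they are mutually inverse. Moreover, $\cG$ preserves pointwise inequalities.

The first lemma is a weighted rearrangement of the inductive step in \cite[Theorem~2.3]{LTZ}, and its proof follows that argument.

\begin{lemma}\label{lem:rec}
For every $U$ we have $b(U)>0$ and
\begin{equation}\label{eq:rec}
\sum_{x\in U^v}\frac{\mu_x\,b(U^x)}{q_U(vx)^2}\le b(U)\bigl(\mu(U)-b(U)\bigr).
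\end{equation}
\end{lemma}

\begin{proof}
Put $T=U^v$ and let $x\in T$. A first pivot in $T\mathbin\triangle U^x$ separates $v$ from $x$. A first pivot in $T^x=T\cap U^x$ removes neither vertex, and any other first pivot removes both. Hence
\begin{align*}
\mu(U)q_U(vx)&=\mu(T\setminus T^x)+\mu(U^x)-\mu(T^x)+\sum_{w\in T^x}\mu_wq_{U^w}(vx)\\
&=b(U^x)+\sum_{w\in T}\mu_w\rho_{xw},
\end{align*}
where $\rho_{xw}=q_{U^x}(vw)^{-1}-1+q_{U^w}(vx)$ if $xw\in E$, and $\rho_{xw}=1$ otherwise. For $s,t\in(0,1]$,
\[
\Bigl(\frac1s-1+t\Bigr)\Bigl(\frac1t-1+s\Bigr)=1+\frac{(1-s)(1-t)(1+st)}{st}\ge1 .
\]
So the numbers $\rho_{xw}$ are positive and satisfy $\rho_{xw}\rho_{wx}\ge1$.

Let $z_x=1/q_U(vx)$ and $Z=\sum_{x\in T}\mu_xz_x=\mu(U)-b(U)$. Multiply the identity for $x$ by $\mu_xz_x^2$ and sum over $x$. Since $\rho_{xw}z_x^2+\rho_{wx}z_w^2\ge2z_xz_w$, we obtain
\[
\mu(U)Z\ge\sum_{x\in T}\mu_xb(U^x)z_x^2+Z^2,
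\]
which is \eqref{eq:rec}. If $T=\varnothing$, then $b(U)=\mu(U)>0$. Otherwise $Z>0$, and $b(U)>0$ follows from \eqref{eq:rec} by induction on $|U|$.
\end{proof}

We next turn \eqref{eq:rec} into a family of linear inequalities. For $c,s>0$, let
\[
g_c(s)=\max_{t\ge c}\Bigl(2t-\frac{t^2}s\Bigr).
\]
The maximum is attained at $t=\max\{s,c\}$. Also, $g_c(s)\le s$, and $g_c(s)$ is nonincreasing in $c$. This monotonicity will let us raise $c$ partway through the process.

\begin{lemma}\label{lem:linear}
For every $c>0$ we have $\cL[g_c\circ b]\ge2c\mu(S)-c^2$.
\end{lemma}

\begin{proof}
For $z\ge1$ and $t\ge c$,
\[
2t-\frac{t^2}s=\Bigl(2tz-\frac{t^2}s\Bigr)-2t(z-1)\le sz^2-2c(z-1).
\]
Thus $g_c(s)\le sz^2-2c(z-1)$. Fix $U$, write $b=b(U)$, and put $t=\max\{b,c\}$. For $x\in U^v$, apply this bound with $s=b(U^x)$ and $z=t/(b\,q_U(vx))\ge1$. By \eqref{eq:rec},
\[
\sum_{x\in U^v}\mu_xg_c(b(U^x))\le\frac{t^2-2ct}{b}\bigl(\mu(U)-b\bigr)+2c\mu(U^v).
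\]
As $g_c(b)=2t-t^2/b$ and $\mu(U^v)=\mu(U)-\mu(S(U))$, it follows that
\[
\cL[g_c\circ b](U)\ge2\mu(U)(t-c)\Bigl(1-\frac tb\Bigr)+(t-c)^2+2c\mu(S(U))-c^2 .
\]
The first term vanishes because $t\in\{b,c\}$.
\end{proof}

The last ingredient is an elementary bound on the defect. This is where we use that block sizes are integers.

\begin{lemma}\label{lem:defect}
Let $c\in[y_k,y_{k+1}]$, and let $B\subseteq V$ have $j\ge1$ elements. Then
\[
(\mu(B)-c)^2-2\delta(B)\ 
\begin{cases}
\le\gamma_j(y_j-c)^2,&j\in\{k,k+1\},\\
<0,&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Using $\sum_{u\in B}\mu_u^2\ge\mu(B)^2/j$ and completing the square, we get
\[
\delta(B)\ge\frac{\lambda+j}{j}(\mu(B)-y_j)^2+\frac{\lambda(j-k)(j-k-1)}{\lambda+j}.
\]
The maximum of $(y-c)^2-\frac{2(\lambda+j)}j(y-y_j)^2$ over $y\in\mathbb R$ is $\gamma_j(y_j-c)^2$. Therefore
\begin{equation}\label{eq:defect}
(\mu(B)-c)^2-2\delta(B)\le\gamma_j(y_j-c)^2-\frac{2\lambda(j-k)(j-k-1)}{\lambda+j},
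\end{equation}
which settles the first case.

In the second case, let $i$ be the member of $\{k,k+1\}$ farther from $j$, and let $d=|j-i|\ge2$. Then
\[
2(j-k)(j-k-1)=2d(d-1)\ge d^2,\qquad
|y_j-c|\le|y_j-y_i|=\frac{a\lambda d}{(\lambda+j)(\lambda+i)}.
\]
So the right side of \eqref{eq:defect} is negative provided that $2\lambda a^2<(2\lambda+j)(\lambda+i)^2$. For $i=k+1$ this holds because $a<\lambda+k+1$. For $i=k$ it simplifies to $2\lambda<j(\lambda+k)$, which holds because $j\ge k+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Put
\[
h=2\delta(S)+\theta\norm{\xi(S)}^2+\ell_v,\qquad
\Phi=g_{y_k}\circ b+\cG[h-\mu(S)^2].
\]
We prove by induction on $|U|$ that $\Phi(U)\ge0$, and that $\Phi(U)>0$ unless $|S(U)|\in\{k,k+1\}$ and $S(U^x)=S(U)$ for all $x\in U^v$. This suffices, since $g_{y_k}(s)\le s$ and $S(U^x)=S(U)\setminus S_x(U)$.

\smallskip
\emph{Case 1: $|S(U)|\ne k+1$.}
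Lemmas~\ref{lem:linear} and~\ref{lem:defect} with $c=y_k$ give
\[
\cL[\Phi](U)\ge h(U)-\bigl(\mu(S(U))-y_k\bigr)^2\ge0,
\]
and the last inequality is strict if $|S(U)|\ne k$. Now
\[
\mu(U)\Phi(U)=\cL[\Phi](U)+\sum_{x\in U^v}\mu_x\Phi(U^x).
\]
By induction every $\Phi(U^x)$ is nonnegative, and it is positive if $|S(U^x)|<k$. Both assertions follow.

\smallskip
\emph{Case 2: $|S(U)|=k+1$.}
Write $B=S(U)$. For $u\in B\setminus\{v\}$ let
\[
\alpha=\cG[1_{S=B}](U),\qquad
\beta_u=\cG[1_{S=B\setminus\{u\}}](U),\qquad
\beta=\sum_u\beta_u .
\]
Since $\alpha>0$, we may set
\[
t=\frac{\alpha}{\alpha+\beta}\in(0,1],\qquad c=y_k+t(y_{k+1}-y_k).
\]
By Lemma~\ref{lem:linear}, $g_{y_k}\circ b\ge g_c\circ b\ge\cG[2c\mu(S)-c^2]$. Hence
\begin{equation}\label{eq:Phi}
\Phi(U)\ge\cG\bigl[h-(\mu(S)-c)^2\bigr](U).
\end{equation}

In the process started at $U$, we have $v\in S(U_i)\subseteq B$ as long as $v\in U_i$. So Lemma~\ref{lem:defect} yields
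\begin{equation}\label{eq:loss}
\cG\bigl[(\mu(S)-c)^2-2\delta(S)\bigr](U)\le\eta^2\bigl(\alpha(1-t)^2+\beta t^2\bigr)=\beta t\eta^2 .
\end{equation}
This is strict if $S(U^x)\ne B$ for some $x\in U^v$. Indeed, a set of size less than $k$ contributes a negative term, and for a set of size $k$ we have used $\gamma_k<\gamma_{k+1}$.

Next we bound the charges from below. Given $U_i\ni v$, the next step removes $v$ with probability $\mu(S(U_i))/\mu(U_i)$. Thus $\mu(B\setminus\{u\})\beta_u$ is the probability that $v$ is removed at a step $i$ with $S(U_i)=B\setminus\{u\}$. On this event, an earlier step changed $S$ from $B$ to $B\setminus\{u\}$, so the pivot $x$ of that step formed a critical triple $(v,x,u)$. Consequently
\[
\mu(B\setminus\{u\})\beta_u\le\cG\Bigl[\sum_{x:\ (v,x,u)\text{ critical}}\mu_x\Bigr](U),
\]
and so $\cG[\ell_v](U)\ge\sum_u\beta_u\chi_{uv}$.

Let $\zeta=\xi(B)$. In view of \eqref{eq:Phi} and \eqref{eq:loss}, it remains to prove
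\[
\theta\Bigl(\alpha\norm\zeta^2+\sum_u\beta_u\norm{\zeta-\xi_u}^2\Bigr)+\sum_u\beta_u\chi_{uv}\ge\beta t\eta^2 .
\]
This is clear if $\beta=0$. Otherwise $t<1$ and $\alpha=\beta t/(1-t)$, so it is enough to show that each $u\in B\setminus\{v\}$ satisfies
\begin{equation}\label{eq:oneu}
\theta\Bigl(\frac t{1-t}\norm\zeta^2+\norm{\zeta-\xi_u}^2\Bigr)+\chi_{uv}\ge t\eta^2 .
\end{equation}

Suppose that $k\ge2$. By convexity, $\norm{\xi_u}^2\le\norm\zeta^2/(1-t)+\norm{\zeta-\xi_u}^2/t$. Hence the left side of \eqref{eq:oneu} is at least $t(\frac34\norm{\xi_u}^2+\chi_{uv})\ge t\eta^2$.

Suppose that $k=1$. Then $\zeta-\xi_u=\xi_v$, and
\[
t\eta^2\le t\mu_u\mu_v=t\bigl(P_{uv}-\langle\zeta,\xi_v\rangle+\norm{\xi_v}^2\bigr)
\le P_{uv}+\frac t{1-t}\norm\zeta^2+\norm{\xi_v}^2 .
\]
Here we used $t\norm\zeta\norm{\xi_v}\le\frac t{1-t}\norm\zeta^2+(1-t)\norm{\xi_v}^2$. This is \eqref{eq:oneu}.
\end{proof}

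\section{From the local estimate to the exact bounds}\label{sec:global}

We first pay the charges, one set $U$ at a time. In the next lemma, $S_u$ stands for $S_u(U)$.

\begin{lemma}\label{lem:charge}
Let $(\mu,P)$ be a configuration with $\mu_u\ge\eta$ for all $u$. Then for every $U\subseteq V$,
\[
\sum_{v\in U}\mu_v\ell_v(U)\le\sum_{u\in U}\Bigl((1-\theta)\mu_u\norm{\xi(S_u)}^2+\sum_{w\in S_u}\mu(S_u\setminus S_w)P_{uw}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $u\in U$, and let $H\ge0$ be its summand on the right. Let $\mathcal C$ be the set of pairs $(v,x)$ for which $(v,x,u)$ is critical. We show that
\begin{equation}\label{eq:pay}
\sum_{(v,x)\in\mathcal C}\frac{\mu_v\mu_x\chi_{uv}}{\mu(S_v\setminus\{u\})}\le H .
\end{equation}
Summing \eqref{eq:pay} over $u$ proves the lemma. We may assume that $\mathcal C\ne\varnothing$. Both members of a pair in $\mathcal C$ lie in $S_u\setminus\{u\}$.

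If $k=1$, the term of $(v,x)$ in \eqref{eq:pay} is $\mu_xP_{uv}$. Since $x\in S_u\setminus S_v$, the inequality follows.

Now let $k\ge2$, and put
\[
s=\mu(S_u\setminus\{u\})\ge2\eta,\qquad
L=\sum_{(v,x)\in\mathcal C}\frac{\mu_v\mu_x}{\mu(S_v\setminus\{u\})},\qquad
\sigma=\frac{L\eta^2}{\mu_us}.
\]
Each denominator in $L$ is at least $2\eta$, so
\[
\sigma\le\frac{L\eta}{s}\le\frac1{2s}\sum_{(v,x)\in\mathcal C}\mu_v\mu_x .
\]
We bound the last sum in two ways. Since $v\ne x$, it is at most $s(s-\eta)$. Next, let $w\in S_u\setminus\{u\}$. For $(v,x)\in\mathcal C$ we have $w\notin S_v\cap S_x$, so $v$ or $x$ lies in $S_u\setminus S_w$. The sum is therefore at most $2s\,\mu(S_u\setminus S_w)$. Thus
\[
\sigma\le\frac{s-\eta}2,\qquad
\sigma\le\mu(S_u\setminus S_w)\quad\text{for all }w\in S_u\setminus\{u\}.
\]
With $\zeta=\xi(S_u)$, the second bound gives
\begin{align*}
H&\ge\frac{\mu_u}4\norm\zeta^2+\sigma\sum_{w\in S_u\setminus\{u\}}P_{uw}\\
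&=\frac{\mu_u}4\norm\zeta^2+\sigma\bigl(\mu_us+\langle\zeta,\xi_u\rangle-\norm{\xi_u}^2\bigr)
\ge L\eta^2-\sigma\Bigl(1+\frac\sigma{\mu_u}\Bigr)\norm{\xi_u}^2 .
\end{align*}
The first bound and $s\ge2\eta$ give
\[
\sigma\Bigl(1+\frac\sigma{\mu_u}\Bigr)\le\frac{L\eta}s\cdot\frac{s+\eta}{2\eta}\le\frac34L .
\]
As $H\ge0$, we conclude that $H\ge L\max\{0,\eta^2-\frac34\norm{\xi_u}^2\}$, which is \eqref{eq:pay}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
We use induction on $n$, with $k$, $r$, and $\lambda$ fixed. For $n=0$ we have $F_G=k(k+1)r>0$. Let $n\ge1$. The configurations form a closed set, and
\[
F_G(\mu,P)\ge\frac12\tr P+\sum_v(\lambda\mu_v^2-2a\mu_v).
\]
So $F_G$ has compact sublevel sets and attains its minimum. Let $(\mu,P)$ be a minimizer, and suppose that $F:=F_G(\mu,P)\le0$. We must show that $F=0$ and that $G$ has the stated form.

\smallskip
\emph{Step 1: all weights are at least $\eta$.}
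Fix $u\in V$. For $t\ge0$, multiply $\mu_u$, the $u$th row of $P$, and the $u$th column of $P$ by $t$. The result is a configuration, and its value is $F'+\lambda+c_1t+c_2t^2$, where
\[
c_1=\sum_{w\ne u}D_{uw}-2a\mu_u,\qquad c_2=\lambda\mu_u^2+\tfrac12D_{uu},
\]
and $F'$ is the value of the restricted configuration on $G-u$. By induction $F'\ge0$. Minimality at $t=1$ gives $c_1=-2c_2$, and then $F\le0$ gives $c_2\ge\lambda$. In other words,
\begin{equation}\label{eq:var1}
\sum_{w\in V}D_{uw}=2\mu_u(a-\lambda\mu_u),\qquad 2\lambda\mu_u^2+D_{uu}\ge2\lambda .
\end{equation}

Now increase $\mu_u$ while keeping all the vectors $\xi_w$ fixed. No entry of $P$ decreases, so we again have a configuration. For $w\in N(u)$, the term $D_{uw}=(\sqrt{P_{uw}}-\sqrt{\mu_u\mu_w})^2$ does not increase, since $P_{uw}-\mu_u\mu_w$ is constant. For $w\in S_u(V)$ we have $D_{uw}=2\mu_u\mu_w+\langle\xi_u,\xi_w\rangle$. Minimality therefore forces
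\[
\mu(S_u(V))+\lambda\mu_u-a\ge0 .
\]
Since $D_{uw}\ge\mu_u\mu_w$ for $w\in S_u(V)$, it follows that
\[
\sum_{w\in V}D_{uw}\ge D_{uu}+\mu_u(a-\lambda\mu_u-\mu_u).
\]
The first relation in \eqref{eq:var1} now gives $D_{uu}\le a\mu_u-(\lambda-1)\mu_u^2$, and the second gives
\[
(\lambda+1)\mu_u^2+a\mu_u\ge2\lambda .
\]
On the other hand, $k\ge1$ and $\gamma_{k+1}>1$, so
\[
(\lambda+1)\eta^2+a\eta
=\frac{2\lambda^2(\lambda+1)}{(2\lambda+k+1)(\lambda+k)}+\lambda\sqrt{\gamma_{k+1}}
<\frac{2\lambda^2}{2\lambda+k+1}+\lambda\gamma_{k+1}=2\lambda .
\]
Hence $\mu_u>\eta$, and Lemmas~\ref{lem:local} and~\ref{lem:charge} apply.

\smallskip
\emph{Step 2: summing the local estimates.}
Run the process from $V$, let $R\le r$ be the number of blocks, and write $q=q_V$. Put
\[
\Sigma=\sum_{u,w\in V}(1-A_{uw})\,q(uw)P_{uw}.
\]
For each edge $uw$ we have $2\sqrt{\mu_u\mu_wP_{uw}}\le\mu_u\mu_w/q(uw)+q(uw)P_{uw}$. Therefore
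\begin{align*}
\sum_{u,w\in V}D_{uw}&\ge\sum_v\mu_vb_v(V)+\sum_{u,w\in V}(1-q(uw))P_{uw}+\Sigma\\
&=\sum_v\mu_vb_v(V)+\EE\sum_i\bigl(\mu(B_i)^2+\norm{\xi(B_i)}^2\bigr)+\Sigma .
\end{align*}
The blocks partition $V$, so the definitions of $F$ and $\delta$ give
\begin{equation}\label{eq:total}
\begin{split}
2F\ge{}&\sum_v\mu_vb_v(V)+\EE\sum_i\bigl(2\delta(B_i)-\mu(B_i)^2+\norm{\xi(B_i)}^2\bigr)\\
&+\Sigma+2k(k+1)(r-\EE R).
\end{split}
\end{equation}

For nonempty $U$, let $\tau(U)$ be the probability that the process visits $U$, divided by $\mu(U)$. Then $\cG_v[f](V)=\sum_{U\ni v}\tau(U)f(U)$. Also, for $v\in U$, the process visits $U$ and chooses the pivot $v$ there with probability $\tau(U)\mu_v$. Hence every set function $\varphi$ satisfies
\begin{equation}\label{eq:blocks}
\EE\sum_i\varphi(B_i)=\sum_U\tau(U)\sum_{v\in U}\mu_v\varphi(S_v(U))=\sum_v\mu_v\cG_v[\varphi(S_v)](V).
\end{equation}
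Substituting Lemma~\ref{lem:local} into \eqref{eq:total} and using \eqref{eq:blocks}, we obtain
\[
2F\ge(1-\theta)\EE\sum_i\norm{\xi(B_i)}^2+\Sigma-\sum_U\tau(U)\sum_{v\in U}\mu_v\ell_v(U)+2k(k+1)(r-\EE R).
\]
For any two vertices $u$ and $w$,
\[
\sum_{U\ni u,w}\tau(U)\,\mu\bigl(S_u(U)\setminus S_w(U)\bigr)=\Pr(u\text{ is removed strictly before }w)\le q(uw).
\]
So Lemma~\ref{lem:charge} and \eqref{eq:blocks} give
\[
\sum_U\tau(U)\sum_{v\in U}\mu_v\ell_v(U)\le(1-\theta)\EE\sum_i\norm{\xi(B_i)}^2+\Sigma .
\]
We conclude that $F\ge k(k+1)(r-\EE R)\ge0$.

Thus $F=0$, $\EE R=r$, and Lemma~\ref{lem:local} holds with equality at every vertex. In particular, no vertex is nonadjacent to both ends of an edge. So $G$ is complete multipartite, and its parts are the sets $S_v(V)$, each of size $k$ or $k+1$. The blocks of the process are then exactly these parts, so there are $r$ of them.
\end{proof}

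\begin{proof}[Proof of Theorem~\ref{thm:dnn}]
Take $k=\lfloor n/r\rfloor$ and $\lambda=\lambda_1(T_r(n))$. Let $n_1,\dots,n_r\in\{k,k+1\}$ be the part sizes of $T_r(n)$. The Perron vector with entry sum $1$ equals $1/(\lambda+n_i)$ on the $i$th part, so $\sum_in_i/(\lambda+n_i)=1$. For $j\in\{k,k+1\}$ we have $a^2j/(\lambda+j)=\lambda j+k(k+1)$. Hence
\begin{equation}\label{eq:a}
a^2=\lambda n+k(k+1)r .
\end{equation}

Let $V'=\{v:M_{vv}>0\}$. This set is nonempty, and $M$ vanishes outside $V'\times V'$. We rescale $M$ by a variant of Sinkhorn's diagonal scaling \cite{Sinkhorn}. Consider
\[
\sum_{u,v\in V'}\frac{M_{uv}}{\mu_u\mu_v}
\]
as a function of the positive vectors $\mu\in\mathbb R^{V'}$ with $\mu(V')=a$. It tends to infinity at the boundary of this simplex, so it has a minimizer $\mu$. Put $P_{uv}=M_{uv}/(\mu_u\mu_v)$ for $u,v\in V'$. The Lagrange condition says that $P\one$ is a positive multiple of $\mu$. As \eqref{eq:dnn} is homogeneous in $M$, we may assume that $P\one=a\mu$. Then $\one^\top P\one=a^2$. Since $P\succeq0$, the Cauchy--Schwarz inequality gives
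\[
P\succeq\frac{(P\one)(P\one)^\top}{\one^\top P\one}=\mu\mu^\top .
\]
Thus $(\mu,P)$ is a configuration on $G[V']$, and $\one^\top M\one=\mu^\top P\mu\ge\norm\mu^4$. By Lemma~\ref{lem:additive} and \eqref{eq:a},
\[
0\le F_{G[V']}(\mu,P)=\lambda\norm\mu^2-2\sum_{uv\in E}\sqrt{M_{uv}}-\lambda(n-|V'|).
\]
This proves \eqref{eq:dnn}. Equality forces $V'=V$ and $F_G(\mu,P)=0$, and then Lemma~\ref{lem:additive} gives $G\cong T_r(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the reduction from \cite{LTZ}, and we carry it out for any Hermitian matrix $C$ with $|C_{uv}|\le A_{uv}$. Let $C^+$ be the positive part in the spectral decomposition of $C$. Then $s=\norm{C^+}_F^2$ is the sum of the squared positive eigenvalues of $C$, and we may assume that $s>0$. By the Schur product theorem, the matrix with entries $M_{uv}=|C^+_{uv}|^2$ is DNN. Since $\one^\top M\one=s$, Theorem~\ref{thm:dnn} gives
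\[
s=\tr(CC^+)\le2\sum_{uv\in E}\sqrt{M_{uv}}\le\lambda_1(T_r(n))\sqrt s .
\]
Hence $\sqrt s\le\lambda_1(T_r(n))$, and equality implies $G\cong T_r(n)$. Now take $C=A$.

Conversely, the adjacency matrix of $T_r(n)$ is $J$ minus a positive semidefinite matrix. It therefore has only one positive eigenvalue, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $\Pi=I-J/n$, and let $X$ be the positive part of $\Pi A\Pi$. Then $X\one=0$ and $\tr(AX)=\norm X_F^2$. By Cauchy interlacing,
\[
\norm X_F^2\ge\sum_{i\ge2,\ \lambda_i>0}\lambda_i^2 .
\]
Take $\mu=\one$ and $P_{uv}=(1+X_{uv})^2$. This is a configuration, because $P-J$ is the sum of $2X$ and the entrywise square of $X$, both of which are positive semidefinite. Moreover,
\[
\one^\top P\one=n^2+\norm X_F^2,\qquad 2\sum_{uv\in E}\sqrt{P_{uv}}\ge2m+\norm X_F^2 .
\]
With $k=\lfloor n/r\rfloor$, Lemma~\ref{lem:additive} gives
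\[
2m+\tfrac12\norm X_F^2\le n^2-2(a-\lambda)n+k(k+1)r
\]
for every $\lambda>0$. As $\lambda\to\infty$, we have $2(a-\lambda)\to2k+1$. The part sizes $n_i$ of $T_r(n)$ satisfy $n_i^2=(2k+1)n_i-k(k+1)$, so the right side tends to $n^2-\sum_in_i^2=2t_r(n)$.
\end{proof}

\end{document}
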